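\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{note}{Note}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator\Conf{Conf}
\DeclareMathOperator\poly{poly}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\title{Who Needs Gadgets?:\\ A Short Proof that Noncrossing Linkages are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Main Theorem of Abel, Demaine, Demaine, Eisenstat, Lynch, and Schardl (2025): a bounded portion of any real algebraic set can be drawn by a partially rigidified linkage none of whose configurations has a crossing. We obtain all twelve properties in their statement, including the bounds on size and precision and the uniqueness property behind their $\exists\bR$- and $\forall\bR$-hardness results.

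The original proof designs a noncrossing mechanism for each arithmetic operation. We do the arithmetic before building anything, by rewriting the polynomials as linear equations in complex unknowns of modulus one. A single array of rigid trees then enforces all of these equations. Every vertex of the array stays close to its place in one explicit orthogonal drawing, so no crossing can occur.
\end{abstract}

\section{Introduction}

\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
 & \bf Abel et al.\ \cite{Abel} & \bf This paper\\ \hline
Intermediate model & Extended linkages & Linear equations\\
Geometric parts & 11 cell gadgets, 3 further gadgets & One array\\
Copying and crossing & Wires and sliceforms & Rows and columns\\
Limiting the motion & A mechanism at each corner & Three equations per unknown\\
Avoiding crossings & Estimates for each gadget & One estimate\\ \hline
\end{tabular}
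\caption{The two proofs of the Main Theorem.}
\label{tab:compare}
\end{table}

A \emph{linkage} is a collection of rigid bars hinged together in the plane. Its equations are quadratic, yet its joints can follow very complicated curves. Peaucellier's inversor of 1864 made a joint follow a straight line, and in 1876 Kempe~\cite{Kempe} described how to make one follow a piece of any algebraic curve.

\paragraph{Universality, with and without crossings.}
Kempe's linkages have unintended configurations. Complete proofs of his theorem were given by Kapovich and Millson~\cite{KM}, King~\cite{King}, and Abbott~\cite{Abbott}, among others, using bars that pass through one another. Abel et al.~\cite{Abel} removed the crossings, answering a question of Shimamoto. Their Main Theorem \cite[Theorem~2.14]{Abel} turns a list of polynomials into a linkage that draws their common zeros and has \emph{no} crossing configuration. From it they deduce that noncrossing linkages draw all compact semialgebraic sets in the plane, and they determine the complexity of realization, rigidity, and global rigidity for several classes of graphs. Its proof \cite[Section~7]{Abel} is the longest part of their 75-page paper.

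We know of no other proof of that theorem. Lubiw and Schaefer~\cite{LS} found a different route to one of its corollaries, the $\exists\bR$-hardness of recognizing matchstick graphs, but their linkages are not forced to avoid crossings in every configuration. Miranda~\cite{Miranda} proved an embedded universality theorem for polyhedral linkages in dimension three and higher.

\paragraph{Our proof: algebra first.}
We reprove the Main Theorem in full; Table~\ref{tab:compare} compares the two arguments. Ours has three steps.
\begin{enumerate}
\item We encode the polynomials by \emph{linear} equations in unit complex numbers. The encoding is faithful as long as every unknown is near~$1$ (Lemma~\ref{lem:program}).
\item We add more linear equations, which \emph{force} every unknown to be very near~$1$ (Lemma~\ref{lem:limiter}).
\item We build an array of rigid trees with one layer of bars for each unknown and one column for each term. Its configurations are exactly the solutions of the equations (Lemma~\ref{lem:motion}).
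\end{enumerate}
In the first two steps nothing is drawn in the plane, so nothing can cross. The third step does not depend on what the equations compute. We use no lemma of~\cite{Abel}, and no outside result deeper than the inverse function theorem.

The applications in \cite[Sections~4--6]{Abel} rely only on the statement of the Main Theorem, so they can be based on this proof instead. One further result, that matchstick linkages also draw semialgebraic sets that are not closed \cite[Section~7.9]{Abel}, modifies the original construction. It is not part of the Main Theorem, and we do not reprove it.

\paragraph{Sources of the ideas.}
Describing a planar mechanism by linear ``loop equations'' in unit complex numbers is standard in kinematics; see Wampler~\cite{Wampler}. Storing a point as a pair of directions goes back to Kempe and is central in~\cite{Abel}. Obtaining products from Peaucellier inversions, and protecting a parallelogram by an extra parallel bar, are ideas of Kapovich and Millson~\cite{KM}. Our array behaves like the braced grids of Bolker and Crapo~\cite{BC} (see also~\cite{GL}), in which each row and column carries a direction and a brace identifies two directions. Lubiw and Schaefer also route variables along rows and columns. Finally, our limiting equations are modeled on the Angle Restrictor Gadget of~\cite{Abel}, from which we take the idea of using taut two-bar chains to keep the initial configuration unique.

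\section{Description of the Main Theorem}

We use the terminology of~\cite{Abel} and identify the plane with~$\bC$.

\subsection{Definitions: Linkages and Drawing}

\begin{definition}[Partially Rigidified Linkages]
A \emph{linkage} is a connected graph with positive edge lengths, some of whose vertices are \emph{pinned} to given points. A \emph{partially rigidified} linkage $\cL$ also has a list of \emph{rigidified subgraphs} $(H,C_H)$, each a connected subgraph $H$ with a drawing $C_H$ that respects its edge lengths. A \emph{configuration} places the vertices in the plane, respecting lengths and pins, so that each $H$ is congruent to $C_H$; the congruence may reverse orientation. The configurations form the space $\Conf(\cL)$.
\end{definition}

\begin{definition}[Crossings and Embeddings]
A configuration is \emph{noncrossing} if its edges, drawn as segments, meet only at shared endpoints. Its \emph{feature size} is the least distance between a vertex and an edge not incident to it. A linkage is \emph{globally noncrossing} if it has no crossing configuration. A \emph{combinatorial embedding} $\sigma$ orders the edges cyclically at each vertex, and consecutive edges form a \emph{corner}. A noncrossing configuration \emph{agrees with} $\sigma$ if these are its counterclockwise orders.
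\end{definition}

\begin{definition}[Drawing]
For a list $X$ of $m$ distinct vertices, let $\pi_X\colon\Conf(\cL)\to\bR^{2m}$ record their positions. We say that $X$ \emph{draws} the image of $\pi_X$. It does so \emph{rigidly} if the fibers of $\pi_X$ are finite, and \emph{liftably} if, for every configuration $C$, every path in the image starting at $\pi_X(C)$ lifts to a path in $\Conf(\cL)$ starting at~$C$.
\end{definition}

\subsection{Specification of the Main Theorem}

Let $m,d,s\ge1$, and write $Z(F)$ for the set of common real zeros of a family $F$ of polynomials.

\begin{theorem}[Main Theorem of \cite{Abel}]\label{thm:main}
There is an absolute integer constant $D$ with the following properties.

\medskip\noindent\textbf{Part I.}
For any polynomials $F=\{f_1,\dots,f_s\}\subset\bR[x_1,y_1,\dots,x_m,y_m]$ of total degree at most $d$, there are a partially rigidified linkage $\cL$, a list $X$ of $m$ of its vertices, and a translation $T$ of $\bR^{2m}$ such that
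\begin{equation}\label{eq:trace}
T\bigl(Z(F)\cap[-1,1]^{2m}\bigr)\subseteq\pi_X(\Conf(\cL))\subseteq T(Z(F)),
\end{equation}
and moreover:
\begin{enumerate}
\item $X$ draws liftably and rigidly.
\item $\cL$ has $O(\poly(m^d,d^d,s))$ vertices and edges.
\item $\cL$ is globally noncrossing. All edge lengths, and the feature sizes of all configurations, are at least $1/D$.
\item The rigidified subgraphs are edge-disjoint trees, each attached to the rest of the graph only at its leaves. Each $C_H$ has axis-parallel edges and three noncollinear vertices, and no configuration reverses its orientation.
\item All configurations agree with one combinatorial embedding $\sigma$. At each vertex of degree at least $2$ that is not internal to a rigidified tree, all corner angles stay in $(60^\circ,240^\circ)$.
\item Exactly three vertices are pinned. They are noncollinear vertices of one rigidified tree.
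\end{enumerate}

\noindent\textbf{Part II.}
If the coefficients of $F$ are integers of absolute value at most $M$, then:
\begin{enumerate}[resume]
\item All edge lengths are integers of size $O(\poly(m^d,d^d,s,M))$, and edges outside the rigidified trees have length at most $D$.
\item $\cL$, $X$, $T$, and $\sigma$ are computable in deterministic time $O(\poly(m^d,d^d,s,M))$.
\end{enumerate}

\noindent\textbf{Part III.}
If in addition every $f_j$ vanishes at $\vec0$, then $\cL$ has a configuration $C_0$ such that:
\begin{enumerate}[resume]
\item The coordinates of $C_0$ are integers of size $O(\poly(m^d,d^d,s,M))$.
\item $\pi_X^{-1}(T(\vec0))=\{C_0\}$.
\item The edges of all rigidified trees are axis-parallel in $C_0$.
\item $C_0$ is computable in deterministic time $O(\poly(m^d,d^d,s,M))$.
\end{enumerate}
\end{theorem}

\begin{note}
The statement in~\cite{Abel} asks for slightly less. It lets $D$ depend on $m,d,s$ (although its proof gives an absolute constant), and it allows multiples of $1/D$ in Properties~7 and~9.
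\end{note}

\subsection{Roadmap}

Section~\ref{sec:prelim} collects three elementary lemmas. Section~\ref{sec:loops} converts $F$ into linear equations. Section~\ref{sec:array} converts the equations into a linkage and checks the twelve properties.

\section{Preliminaries on Bars and Circles}\label{sec:prelim}

For a complex number $z$ of modulus one, call $\hat z:=z-1$ its \emph{offset}. Note that
\begin{equation}\label{eq:offset}
\re\hat z=-\tfrac12|\hat z|^2.
\end{equation}
We say that $z$ is \emph{near $1$} if $|z|=1$ and $|\arg z|<\pi/8$.

\begin{lemma}[Two Bars]\label{lem:two}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If the lines spanned by nonzero $\alpha,\beta\in\bC$ meet at an angle of at least $\pi/4$, then $(z,w)\mapsto\alpha z+\beta w$ is injective on pairs near~$1$.
\item Every sufficiently small $\zeta\in\bC$ equals $(1+i)\hat z-i\hat w$ for some unit $z,w$ with offsets $O(|\zeta|)$. The same holds for $(1-i)\hat z+i\hat w$.
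\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $\alpha(z-z')=\beta(w'-w)\ne0$ with all four numbers near~$1$. Both chords $z-z'$ and $w'-w$ are less than $\pi/8$ from vertical, so the lines spanned by $\alpha$ and $\beta$ meet at less than $\pi/4$.

(b) With $z=e^{i\theta}$ and $w=e^{i\psi}$, the derivative at the origin is $(\theta,\psi)\mapsto(i-1)\theta+\psi$, which is invertible. Apply the inverse function theorem, and conjugate for the second claim.
\end{proof}

\begin{lemma}[Peaucellier's Identity]\label{lem:inv}
If $z,w,z',w'$ are near $1$ and $P=(1+i)z-iw=(1-i)z'+iw'$, then $P\ne0$ and $(1+i)z+(1-i)z'=P+1/\bar P$.
\end{lemma}

\begin{proof}
We have $|P|\ge\sqrt2-1$. Each of the two numbers $A=(1+i)z$ and $A=(1-i)z'$ satisfies $|A|^2=2$ and $|A-P|^2=1$. Eliminating $\bar A$ gives $\bar PA^2-(1+|P|^2)A+2P=0$. The two numbers lie on opposite sides of the real axis, so they are the two roots of this quadratic, and their sum is $(1+|P|^2)/\bar P$.
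\end{proof}

\begin{lemma}[Four Bars]\label{lem:four}
Let $Q=\{1-i,\ 2,\ 3+2i,\ 4-i\}$. A real-affine map $\phi\colon\bC\to\bC$ whose modulus is constant on $Q$ is constant.
\end{lemma}

\begin{proof}
Since $2=\frac59(1-i)+\frac39(3+2i)+\frac19(4-i)$, the point $\phi(2)$ is a convex combination, with positive weights, of three points of the same modulus as itself. Disks are strictly convex, so these three points coincide. Thus $\phi$ takes one value at three noncollinear points.
\end{proof}

\section{Loop Systems}\label{sec:loops}

\subsection{Defining Loop Systems}

\begin{definition}[Loop System]
A \emph{loop system} is a list of equations in complex unknowns of modulus one. Each left side is an ordered sum of \emph{terms} $c\hat z$, where $c\in\bC$ and $z$ is an unknown; an unknown may occur in several terms of the same equation. Each right side is $0$, except that the last is $ib$ for some $b\in\{0,1\}$.
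\end{definition}

Think of an equation as a chain of rigid links whose two ends are held fixed. Rotating a link with vector $c$ by $z$ changes that vector by $c\hat z$. A physical link might also be reflected, and we will have to exclude this.

\begin{definition}[Flips]
To \emph{flip} a term $c\hat z=cz-c$ is to replace it by $-\bar cz-c$. A loop system is \emph{flip-free} if flipping any nonempty set of its terms produces a system with no solution.
\end{definition}

\subsection{Constants and Parameters}\label{sec:constants}

Let $M\ge1$ be an integer bounding the absolute values of the coefficients of $F$, which may be arbitrary reals. Set $b=0$ if every $f_j$ vanishes at $\vec 0$, and $b=1$ otherwise. The final system will have $n$ unknowns, where $n$ depends only on $m,d,s$. We put
\[
R=20\Lambda nM,\qquad D=7\Lambda,
\]
where the positive integer $\Lambda$ is an absolute constant chosen last, in Section~\ref{sec:proof}. Until then, \emph{the constants hidden by $O(\cdot)$ are absolute and do not depend on $\Lambda$}. Several arguments need $R$ to exceed some absolute threshold, also independent of $\Lambda$. We assume this throughout (``$R$ is large''); it holds once $\Lambda$ is large enough.

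\subsection{Arithmetic}

A \emph{register} is a pair of unknowns $(z,w)$. We identify it with its \emph{value}, the two-term sum
\[
v=R(1+i)\hat z-iR\hat w.
\]
We compute with two instructions, each of which creates a new register $v_{\rm new}$ and adds equations.

\begin{description}
\item[Combine.] Given registers $v,v'$ and constants $|\alpha|,|\beta|\le2R$, add the equation
\[
v_{\rm new}-(\alpha v+\beta v')/R=0.
\]
\item[Invert.] Given a register $v$ with unknowns $(z,w)$, create two more unknowns $z',w'$ and add
\begin{equation}\label{eq:invert}
v-R(1-i)\hat z'-iR\hat w'=0,\qquad v_{\rm new}-v+R(1+i)\hat z+R(1-i)\hat z'=0.
\end{equation}
\end{description}
Suppose the unknowns are near~$1$. The first equation in~\eqref{eq:invert} is the hypothesis of Lemma~\ref{lem:inv} with $P=1+v/R$. Given the first, the second therefore says that $v_{\rm new}=R(1-1/\bar P)$, that is,
\begin{equation}\label{eq:g}
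v_{\rm new}=g(v):=\frac{R\bar v}{R+\bar v},
\end{equation}
and the denominator is nonzero.

Direct substitution gives $g(g(v))=Rv/(R+2v)$ and $g(v)+g(-v)=-2R\bar v^2/(R^2-\bar v^2)$. Applying $g$ once more yields the first two of the identities
\begin{equation}\label{eq:macros}
\begin{gathered}
\bar v=-\tfrac12\,g\bigl(-2g(g(v))\bigr),\qquad
\frac{v^2}R=g\Bigl(-\frac{g(v)+g(-v)}2\Bigr),\\
\frac{vv'}R=\frac1R\Bigl(\frac{v+v'}2\Bigr)^2-\frac1R\Bigl(\frac{v-v'}2\Bigr)^2,
\end{gathered}
\end{equation}
which hold whenever each use of $g$ is defined. So $\bar v$ and $vv'/R$ each take $O(1)$ instructions. If the arguments are $O(1)$, then all intermediate values are defined and $O(1)$, because $|g(v)|\le2|v|$ for $|v|\le R/2$.

\begin{construction}[The System $\cS_0$]\label{con:program}
Start with registers $v_0,v_1,\dots,v_m$, and write $\vec x=(v_1,\dots,v_m)\in\bC^m=\bR^{2m}$. Issue instructions as follows.
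\begin{enumerate}
\item Compute $x_k=(v_k+\bar v_k)/2$ and $y_k=(v_k-\bar v_k)/(2i)$ for $1\le k\le m$.
\item For every monomial $\vec x^J$ of degree $1\le e\le d$ in the $x_k,y_k$, compute $\vec x^J/R^{d-1}$, using $e-1$ products $vv'/R$ and $d-e$ divisions by $R$. For the constant monomial, compute $v_0/R^{d-1}$.
\item For each $f_j$, multiply each of these values by $a/R$, where $a$ is the corresponding coefficient of $f_j$, and add the results one at a time. Call the total $o_j$.
\end{enumerate}
The system $\cS_0$ consists of the equations of these instructions, the equations $o_j=0$ for $1\le j\le s$, the \emph{pen equations} $v_k-v_k=0$ for $1\le k\le m$, and lastly $iv_0=ib$.
\end{construction}

A pen equation has four terms and constrains nothing; it will provide a place for a drawing vertex. By the choice of $b$, running the instructions with $v_0=b$ gives $o_j=f_j(\vec x)/R^d$.

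The system $\cS_0$ has $O\bigl(sd\binom{2m+d}d\bigr)$ unknowns and equations, and it has more unknowns than there are monomials. Each equation has at most six terms, with coefficients of modulus at most $3R$. If $F$ has integer coefficients, then those of $\cS_0$ lie in $\bZ[i]$, because $R$ is even and so every $\alpha,\beta$ we use lies in $\bZ[i]$.

\begin{lemma}[Arithmetic]\label{lem:program}
There is an absolute integer constant $K$ such that:
\begin{enumerate}[label=(\alph*)]
\item A solution of $\cS_0$ with all unknowns near $1$ has $\vec x\in Z(F)$, and no two such solutions have the same $\vec x$.
\item Every $\vec x\in Z(F)\cap[-1,1]^{2m}$ arises from a solution whose offsets have modulus at most $K/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:g} and induction, every register has the value obtained by running the instructions on $\vec x$ and $v_0=b$. Hence $f_j(\vec x)=R^do_j=0$. By Lemma~\ref{lem:two}(a), the values determine the unknowns of every register, and also the pair $z',w'$ of every inversion.

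(b) Run the instructions on $\vec x$ and $v_0=b$. The scaled monomials have modulus at most $1$, and the sums in Step~3 have modulus at most $nM/R\le1$. By the remark after~\eqref{eq:macros}, all values are therefore defined and $O(1)$. Lemma~\ref{lem:two}(b) provides unknowns with offsets $O(1/R)$ that give each register its value and satisfy the first equation of each inversion. These unknowns are near $1$, so the second equation holds by~\eqref{eq:g}. The remaining equations involve only the values, which satisfy them.
\end{proof}

\subsection{The Limiter}

We next confine each unknown to a short arc. We must do so without adding a degree of freedom, and without creating a second solution at $z=1$. Let $\kappa=K^2+1$. The \emph{limiter} of an unknown $z$ has four new unknowns $t,u,p,q$ and requires the vanishing of
\[
E_1(z):=(R-i)\hat u+R\hat p+R\hat q,\qquad E_2(z):=R\hat z+R\hat t-i\kappa\hat u.
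\]

\begin{lemma}[Limiter]\label{lem:limiter}
The equations $E_1(z)=E_2(z)=0$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item In every solution, all five offsets have modulus at most $2\sqrt\kappa/R$.
\item In a solution, $z$ determines $t$ and $u$.
\item Every unit $z$ with $|\hat z|\le K/R$ extends to a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:offset}, the real parts of the two equations read
\[
|\hat u|^2+|\hat p|^2+|\hat q|^2=\frac2R\im\hat u,\qquad |\hat z|^2+|\hat t|^2=\frac{2\kappa}R\im\hat u.
\]
The first gives $|\hat u|\le2/R$, so both right sides are at most $4\kappa/R^2$.

(b) By (a), $t$ and $u$ are near~$1$. Apply Lemma~\ref{lem:two}(a) to their coefficients $R$ and $-i\kappa$ in $E_2$.

(c) Let $u=e^{i\theta}$ with $0\le\theta\le1/R$, and solve $E_2=0$ for $t=1-\hat z+i\kappa\hat u/R$. At $\theta=0$ we have $|t|^2=1+2|\hat z|^2\ge1$. At $\theta=1/R$ we have
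\[
|t|^2=1+2|\hat z|^2-2\kappa/R^2+O(R^{-3})<1,
\]
since $\kappa=K^2+1$ and $R$ is large. So some $\theta$ in this range gives $|t|=1$. It remains to solve $E_1=0$, which asks that $p+q=2-(R-i)\hat u/R$. This is possible if the right side has modulus at most~$2$. Indeed, using $|\hat u|^2\le\theta^2\le\theta/R$,
\[
|2R-(R-i)\hat u|^2-4R^2=(3R^2+1)|\hat u|^2-4R\sin\theta\le(3R+1/R)\theta-4R\sin\theta\le0.\qedhere
\]
\end{proof}

\subsection{Combining the Equations}

The limiter has two further uses. Consider the five-term sum
\[
E(z):=E_1(z)+E_2(z)=R\hat z+R\hat t+(R-i-i\kappa)\hat u+R\hat p+R\hat q.
\]
It vanishes on solutions, so adding multiples of it lets us move every coefficient into the first quadrant. It also describes an almost taut chain, and two such chains in different directions rule out flips.

\begin{construction}[The System $\cS$]
Let $\mu=5+5i$ and $\nu=5+10i$. For each unknown $z$ of $\cS_0$, create the four unknowns of its limiter and write the equations
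\[
\mu E_1(z)=0,\qquad\mu E(z)=0,\qquad\nu E(z)=0.
\]
After these, write the equations of $\cS_0$, replacing each term $c\hat z$ by the five terms of $c\hat z+\mu E(z)$. Let $n$ be the total number of unknowns.
\end{construction}

Thus $\cS$ is equivalent to $\cS_0$ together with all the limiters. It has $O(n)$ equations of at most $30$ terms each. Every coefficient $c$ is within $3R$ of $\mu R$ or $\nu R$, so
\begin{equation}\label{eq:quadrant}
\re c\ge R,\qquad\im c\ge R,\qquad|c|=O(R).
\end{equation}
The coefficients still lie in $\bZ[i]$ if those of $F$ are integers.

\begin{lemma}[Solutions of $\cS$]\label{lem:system}
Let $Y$ be the set of points $\vec x$ that arise from solutions of $\cS$.
\begin{enumerate}[label=(\alph*)]
\item In every solution, all offsets are $O(1/R)$.
\item $Z(F)\cap[-1,1]^{2m}\subseteq Y\subseteq Z(F)$.
\item The map from solutions to $Y$ has finite fibers, and every path in $Y$ lifts from any solution over its starting point.
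\item If $b=0$, there is exactly one solution with $\vec x=\vec0$, and in it every unknown equals~$1$.
\item $\cS$ is flip-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem:limiter}(a). In particular all unknowns are near $1$, so (b) follows from Lemmas~\ref{lem:program} and~\ref{lem:limiter}(c).

(c) Forget the unknowns $p,q$ of every limiter. What remains of the solution set is compact, and by Lemmas~\ref{lem:program}(a) and~\ref{lem:limiter}(b) it maps bijectively, hence homeomorphically, onto $Y$. So the remaining unknowns are continuous functions of $\vec x\in Y$. By $E_1=0$, so is the sum $\tau=p+q$ in each limiter, and $\tau\ne0$ by~(a). Then
\[
\{p,q\}=\Bigl\{\frac\tau2\Bigl(1\pm i\sqrt{4/|\tau|^2-1}\Bigr)\Bigr\}.
\]
Each choice of one sign per limiter thus gives a solution that depends continuously on $\vec x\in Y$, and every solution arises from one of these finitely many choices. Both claims follow.

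(d) Setting every unknown to $1$ gives a solution with $\vec x=\vec0$. By the proof of (c), any other has the same remaining unknowns and has $p+q=2$ in each limiter, which forces $p=q=1$.

(e) Suppose some terms are flipped and the resulting system has a solution. The equation $\mu E=0$ now says that five numbers, each of the form $cz$ or $-\bar cz$ with $c=\mu R+O(1)$, add up to $5\mu R+O(1)$. Divide them by $\mu R$. The quotients have modulus $1+O(1/R)$ and sum $5+O(1/R)$. So each has real part at least $1-O(1/R)$, and hence equals $1+O(R^{-1/2})$. Therefore each of the five unknowns is within $O(R^{-1/2})$ of either $1$ or $-\mu/\bar\mu=-i$. By the same argument for $\nu E=0$, it is within $O(R^{-1/2})$ of either $1$ or $-\nu/\bar\nu=(3-4i)/5$. Every unknown of $\cS$ occurs in some $E$, so all offsets are $O(R^{-1/2})$.

Now take real parts in an equation that contains a flipped term. An unflipped term contributes $O(R^{1/2})$. A flipped term equals $-2\re c-\bar c\hat z$, so it contributes at most $-2R+O(R^{1/2})$ by~\eqref{eq:quadrant}. There are at most $30$ terms and $R$ is large, so the total is negative. But the right side has real part~$0$.
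\end{proof}

\section{Implementing Loop Systems with Partially Rigidified Linkages}\label{sec:array}

Number the unknowns of $\cS$ as $z_1,\dots,z_n$, and set $z_0=1$. We lay all terms of $\cS$ end to end as a chain of rigid bodies, and stack $n+1$ such chains. Parallel bars make chain $k$ a translate of chain $k-1$, and the rotation of these bars is $z_k$. Every unknown is then available in every column, and a column selects the one it needs by welding a single bar. See Figure~\ref{fig:array}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.8mm,y=1.8mm,body/.style={line width=1pt},weld/.style={line width=2.2pt,red}]
\foreach \col in {0,1,2,3}{
  \begin{scope}[shift={(15*\col,8*\col)}]
    \foreach \lev/\arm in {0/3,1/-3,2/3}{
      \draw[body] (0,7*\lev) -- (0,{7*\lev-(\arm)}) -- (10-\lev,{7*\lev-(\arm)})
        -- (10-\lev,{8+7*\lev+(\arm)}) -- (15,{8+7*\lev+(\arm)}) -- (15,8+7*\lev);
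      \foreach \qx/\qy in {1/-1,2/0,3/2,4/-1}{
        \draw[body] (\qx,{7*\lev-(\arm)}) -- (\qx,{7*\lev+(\qy)});
        \draw[body] (15-\qx,{8+7*\lev+(\arm)}) -- (15-\qx,{8+7*\lev-(\qy)});
        \fill (\qx,{7*\lev+(\qy)}) circle (1.3pt);
        \fill (15-\qx,{8+7*\lev-(\qy)}) circle (1.3pt);
      }
    }
    \foreach \qx/\qy in {1/-1,2/0,3/2,4/-1}{
      \draw[blue] (\qx,\qy) -- (\qx,{7+(\qy)});
      \draw[blue] (15-\qx,{15-(\qy)}) -- (15-\qx,{22-(\qy)});
    }
  \end{scope}
}
\draw[weld] (17,8) -- (17,15);
\draw[weld] (43,31) -- (43,38);
\draw[weld] (13,8) -- (13,-4) -- (58,-4) -- (58,32);
\foreach \col in {0,1,2,3,4}{\foreach \lev in {0,1,2}{
  \filldraw[fill=white] (15*\col,8*\col+7*\lev) circle (2pt);}}
\foreach \lev in {0,1,2}{\node[left] at (-0.5,7*\lev) {\small level $\lev$};}
\foreach \col/\lab in {0/0,1/1,2/2,3/0}{\node at (15*\col+7.5,-7) {\small label $\lab$};}
\end{tikzpicture}
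\caption{The blueprint for a single equation $c\hat z_1+c'\hat z_2=0$, with the spines shortened. Bodies are black, bars are thin and blue, and hinges are white circles. The two welded bars, the legs, and the base are thick and red.}
\label{fig:array}
\end{figure}

\subsection{The Array}

\begin{construction}[The Linkage $\cL$]\label{con:array}
We describe an axis-parallel drawing, the \emph{blueprint}, with a vertex at every endpoint, bend, and junction.

\begin{description}
\item[Columns.] List all terms of $\cS$ in order, inserting a \emph{ground} term $(1+i)R\,\hat z_0$ before each equation and after the last one. Write the $j$th entry as $c_j\hat z_{\lambda(j)}$, for $1\le j\le N$, and call $\lambda(j)$ the \emph{label} of column $j$. Note that $N=O(n)$.

\item[Hinges.] For $0\le j\le N$ and each \emph{level} $0\le k\le n$, place a vertex at $h_{j,k}=c_1+\dots+c_j+ikD$.

\item[Bodies.] For $1\le j\le N$ and $0\le k\le n$, the \emph{body} $B_{j,k}$ is a tree joining $h=h_{j-1,k}$ to $h'=h_{j,k}$. Its \emph{spine} runs from $h-(-1)^k3\Lambda i$ to $h'+(-1)^k3\Lambda i$ in three pieces: a horizontal \emph{left arm}, a vertical \emph{riser} at abscissa $\re h'-(5+k)\Lambda$, and a horizontal \emph{right arm}. Vertical \emph{teeth} join the left arm to $h$ and to the four \emph{left tips} $h+\Lambda Q$, and join the right arm to $h'$ and to the four \emph{right tips} $h'-\Lambda Q$. Here $Q$ is the set from Lemma~\ref{lem:four}.

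\item[Bars.] For $k\ge1$, join four tips of $B_{j,k-1}$ to the corresponding tips of $B_{j,k}$ by vertical \emph{bars} of length $D$. Use the left tips if $k$ is odd and the right tips if $k$ is even.

\item[Legs and base.] In each column with label $0$, draw a \emph{leg} from the right tip $h_{j,0}-2\Lambda$ straight down to ordinate $-4\Lambda$. Join the feet of the legs by a horizontal path, the \emph{base}.
\end{description}
The rigidified trees are as follows. In each column with label $k\ge1$, the bodies $B_{j,k-1}$ and $B_{j,k}$ are \emph{welded}: together with one of the bars between them, they form a single tree. The base, the legs, and the bodies $B_{j,0}$ with $\lambda(j)=0$ form another tree, the \emph{frame}. Every other body is a tree by itself.

All edge lengths and drawings $C_H$ are taken from the blueprint, with one exception: in the frame, the last leg is lengthened by $b$, which translates $B_{N,0}$ by $ib$. Finally, pin three noncollinear vertices of $B_{1,0}$ at their blueprint positions.
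\end{construction}

\begin{lemma}[Blueprint]\label{lem:blueprint}
The blueprint is noncrossing. Its edge lengths, its feature size, and the distances between its disjoint edges are all at least $\Lambda$. Each rigidified tree meets the rest of the graph only at its leaves. A vertex that is not internal to a rigidified tree has either one edge or two edges forming a straight angle.
\end{lemma}

\begin{proof}
Column $j$ occupies the vertical strip between $h_{j-1,0}$ and $h_{j,0}$. By~\eqref{eq:quadrant}, $\re c_j$ and $\im c_j$ are at least $20n\Lambda$. So within the strip, all left arms are lower than all right arms, and all risers lie strictly between the left and right teeth. As $k$ increases, both arms move up (because $D>6\Lambda$) and the riser moves left. Hence the spines are disjoint.

An arm is $3\Lambda$ above or below its hinge, while the tips are within $2\Lambda$ of the height of that hinge. So all teeth of an arm point the same way: left teeth point up and right teeth down at even levels, and the reverse holds at odd levels. Each bar therefore forms, with its two teeth, a straight segment across the gap between two consecutive arms, and the four such segments in a gap have different abscissas. The tips without bars point down from level $0$ or up from level $n$, where nothing is in their way. The legs extend downward teeth of this kind, and the base is below all bodies. On the line between two strips, the two teeth at a hinge arrive from opposite sides and cover an interval of length $6\Lambda<D$ centered at that hinge, so different levels do not meet there. This shows that the blueprint is noncrossing. It also proves the last two claims, since trees are attached only at hinges and at tips that are leaves.

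Every vertex has abscissa $\re h_{j,0}+a\Lambda$ for some $j$ and some integer $-n-5\le a\le4$. It has ordinate $\im h_{j',0}+a'\Lambda$ for some $j'$ and some integer $-4\le a'\le7n+3$. So two abscissas are equal or differ by at least $\Lambda$, and likewise for ordinates. Two disjoint axis-parallel segments, possibly single points, have disjoint projections on one of the axes. The distance bounds follow.
\end{proof}

\subsection{Motion of the Array}

\begin{lemma}[Configurations]\label{lem:motion}
There is a homeomorphism from the solution set of $\cS$ to $\Conf(\cL)$. The configuration corresponding to $(z_1,\dots,z_n)$ moves each point $\xi$ of $B_{j,k}$ from its blueprint position to
\begin{equation}\label{eq:motion}
\Phi_{j,k}(\xi)=\xi+\sum_{l<j}c_l\hat z_{\lambda(l)}+iD\sum_{l=1}^k\hat z_l+(\xi-h_{j-1,k})\,\hat z_{\lambda(j)}.
\end{equation}
In particular, $B_{j,k}$ is rotated by $z_{\lambda(j)}$ and is never reflected.
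\end{lemma}

\begin{proof}
Take any configuration. Each body is rigid, so it is carried from the blueprint by an isometry $\Phi_{j,k}$. For $k\ge1$, the affine map
\[
\xi\longmapsto\Phi_{j,k}(\xi+iD)-\Phi_{j,k-1}(\xi)
\]
has modulus $D$ at the lower ends of the four bars, which form a similar copy of $Q$. By Lemma~\ref{lem:four}, this map is constant. Columns $j$ and $j+1$ share the hinges $h_{j,k-1}$ and $h_{j,k}$, so evaluating at $\xi=h_{j,k-1}$ shows that they have the same constant. Thus there are unit numbers $z_1,\dots,z_n$ with
\begin{equation}\label{eq:layer}
\Phi_{j,k}(\xi+iD)=\Phi_{j,k-1}(\xi)+iDz_k\qquad\text{for all $j$, $\xi$, and $k\ge1$.}
\end{equation}
In particular, all isometries in column $j$ have the same linear part $L_j$.

If $\lambda(j)=0$, then $B_{j,0}$ belongs to the pinned frame. So $\Phi_{j,0}$ is the identity, except that $\Phi_{N,0}$ is translation by $ib$. If $\lambda(j)=k\ge1$, the weld gives $\Phi_{j,k}=\Phi_{j,k-1}$, and then~\eqref{eq:layer} gives $L_j(i)=iz_k$. Only two linear isometries do this, namely $c\mapsto cz_k$ and $c\mapsto-\bar cz_k$.

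Now walk along level $0$. The displacement of $h_{j,0}$ minus that of $h_{j-1,0}$ is $L_j(c_j)-c_j$, which is the $j$th term, flipped if $L_j$ is a reflection. Between consecutive ground columns these differences must add up to $0$, or to $ib$ in the last case. So $(z_1,\dots,z_n)$ solves $\cS$ with the terms of the reflected columns flipped. By Lemma~\ref{lem:system}(e), no column is reflected, and we have a solution of $\cS$. Formula~\eqref{eq:motion} follows for $k=0$ from the same walk, and then for all $k$ from~\eqref{eq:layer}.

Conversely, given a solution, define $\Phi_{j,k}$ by~\eqref{eq:motion}. It is an isometry with linear part $c\mapsto cz_{\lambda(j)}$. We have $\Phi_{j,k}(h_{j,k})=\Phi_{j+1,k}(h_{j,k})$, so each hinge has a well-defined position. Equation~\eqref{eq:layer} holds, so the bars have length $D$. The difference $\Phi_{j,k}-\Phi_{j,k-1}=iD(\hat z_k-\hat z_{\lambda(j)})$ vanishes when $k=\lambda(j)$, so the welded trees move rigidly. Lastly, the equations of $\cS$ put each ground body $B_{j,0}$ where the frame requires it. So we obtain a configuration.

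The two maps are mutually inverse. They are continuous by~\eqref{eq:motion} and because $iDz_k$ is the vector of a bar.
\end{proof}

\begin{lemma}[Displacement]\label{lem:displacement}
There is an absolute constant $\Delta$, independent of $\Lambda$, such that in every configuration each vertex is within $\Delta$ of its blueprint position.
\end{lemma}

\begin{proof}
The base does not move, and all other vertices belong to bodies, so we bound the three displacement terms in~\eqref{eq:motion}. All offsets are $O(1/R)$ by Lemma~\ref{lem:system}(a). In the first sum, ground terms vanish and complete equations contribute $0$ or $ib$ in total. What is left is at most $30$ terms of size $O(R)\cdot O(1/R)$. The second term is $O(nD/R)=O(1)$, because $nD\le R$. The third is $O(1)$, because $|\xi-h_{j-1,k}|\le|c_j|+3\Lambda=O(R)$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

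\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $\Lambda\ge10\Delta$ that also exceeds the threshold for $R$ from Section~\ref{sec:constants}. Then $D=7\Lambda$ is an absolute constant. Let $\cL$ be the linkage of Construction~\ref{con:array}, and let $\sigma$ be the embedding of its blueprint.

In $\cS$, the first ten terms of the pen equation $v_k-v_k=0$ add up to $v_k$ on every solution, and all earlier equations add up to $0$. Let the $k$th vertex of $X$ be the level-$0$ hinge just after those ten columns. By~\eqref{eq:motion}, its displacement is exactly $v_k$. So $\pi_X=T(\vec x)$, where $T$ is translation by the blueprint position of $X$. Lemmas~\ref{lem:system}(b) and~\ref{lem:motion} now give~\eqref{eq:trace}.

\medskip\noindent\textbf{Part I.}
Property~1 is Lemma~\ref{lem:system}(c). For Property~2, $\cL$ has $O(nN)=O(n^2)$ vertices and edges, and
\[
n=O\Bigl(sd\tbinom{2m+d}d\Bigr)=O\bigl(sd(3m)^d\bigr)=O(s\,m^dd^d).
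\]
Properties~4 and~6 hold by construction and Lemmas~\ref{lem:blueprint} and~\ref{lem:motion}.

For Properties~3 and~5, compare any configuration with the blueprint, where edges have length at least $\Lambda$. By Lemma~\ref{lem:displacement}, each vertex, and hence each point of each edge, has moved by at most $\Lambda/10$. So edges with no common endpoint remain at least $4\Lambda/5\ge1/D$ apart, as do a vertex and an edge not incident to it. Each edge has turned by at most $\arcsin\frac15<12^\circ$. The edges at a vertex start in distinct axis directions, so they still meet only at that vertex and keep their cyclic order. The straight angles of Lemma~\ref{lem:blueprint} stay within $(156^\circ,204^\circ)$.

\medskip\noindent\textbf{Part II.}
Now every $c_j$ lies in $\bZ[i]$, so the blueprint has integer coordinates, of size $O(NR)=O(n^2M)$. Its edges are axis-parallel and $b$ is an integer, so the edge lengths are integers with the same bound. The only edges outside the rigidified trees are bars, of length $D$. This proves Property~7. Once the constants $K$ and $\Lambda$ are fixed, writing down $\cS$, $\cL$, $X$, $T$, and $\sigma$ takes $\poly(n)$ arithmetic operations on such integers, which proves Property~8.

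\medskip\noindent\textbf{Part III.}
Here $b=0$, so the blueprint is itself a configuration $C_0$; it corresponds to the solution in which every unknown is~$1$. Properties~9, 11, and~12 were just shown for the blueprint, and Property~10 is Lemma~\ref{lem:system}(d).
\end{proof}

\section{Open Problems}

The array has $O(n^2)$ vertices because every unknown visits every column, although $\cS$ has only $O(n)$ terms. Can a globally noncrossing linkage of nearly linear size do the same job?

We have not computed $\Lambda$. Abel et al.\ obtain $D\approx10^{42}$ and ask how practical such a construction can be made. Here $D$ is governed by the displacement bound $\Delta$ and the threshold for $R$. How small can it be with a better choice of instructions and limiter?

\end{document}
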